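# The range of duality for Lie-Rinehart algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huebschmann proved that a Lie-Rinehart algebra $(A,L)$ satisfies duality in dimension $n$ when $L$ is finitely generated and projective of rank $n$. We show that, among finitely generated $L$, no others satisfy duality when $A$ is reduced and Noetherian, and likewise among singular foliations of a smooth manifold. In the reduced Noetherian case, finite cohomological dimension already forces projectivity. Over algebras with nilpotent elements, duality does extend beyond the projective case: the derivations of the dual numbers satisfy duality in dimension three. Over any Noetherian algebra, the cohomological dimension of a non-projective $L$ exceeds its fibre dimension by at least two, and this bound is sharp.

## Introduction

A finiteness condition on homology often forces regularity. A Noetherian local ring whose residue field has finite projective dimension is regular, and a group of finite cohomological dimension is torsion free. In this paper we study the corresponding phenomenon for Lie-Rinehart algebras.

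Let $R$ be a commutative ring and $A\neq0$ a commutative $R$-algebra. Let $L$ be an $(R,A)$-Lie algebra, with universal algebra $U=U(A,L)$ [16]. Its cohomology and homology are $H^*(L,M)=\operatorname{Ext}^*_U(A,M)$ and $H_*(L,N)=\operatorname{Tor}_*^U(N,A)$. Following Huebschmann [7], we say that $L$ *satisfies duality in dimension* $n$ if there are a right $U$-module $C$, the *dualizing module*, and natural isomorphisms
$$H^i(L,M)\cong\operatorname{Tor}^U_{n-i}(C,M)\tag{0.1}$$
for all $i\geq 0$ and all left $U$-modules $M$. We write $\operatorname{cd}L$ for the projective dimension of the left $U$-module $A$. For a prime $\mathfrak p$ of $A$ with residue field $\kappa(\mathfrak p)$, we call
$$\mu(\mathfrak p)=\dim_{\kappa(\mathfrak p)}\kappa(\mathfrak p)\otimes_AL$$
the *fibre dimension* of $L$ at $\mathfrak p$.

The duality theorem [7, 2.10] says that $L$ satisfies duality in dimension $n$ if it is finitely generated and projective of constant rank $n$ over $A$; see also Chemla [4]. Kowalzig and Krähmer [8] extended it to Hopf algebroids that are projective over their base. Lambre and Le Meur [10] proved Van den Bergh duality for $U$ when $A$ is smooth and $L$ is finitely generated projective. Smooth Poisson algebras are treated in [13], [14], and graded Lie algebras over a field in [12]. All these results assume projectivity. Singular foliations, logarithmic vector fields and singular Poisson algebras do not in general have this property. For singular Poisson algebras the structure of $U$ is studied in [11] and [3], but we know of no result deciding whether duality holds.

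Suppose from now on that **$L$ is finitely generated as an $A$-module**. We shall prove the following.

**(I)** *Let $A$ be reduced. Suppose that $A$ is Noetherian, or that $A$ is a coherent $\mathbb Q$-algebra or a Fréchet algebra and $L$ embeds in a finitely presented $A$-module. Then $L$ satisfies duality in dimension $n$ if and only if it is projective of constant rank $n$* (Theorems 2.2 and 3.5).

**(II)** *Let $A$ be Noetherian and $\operatorname{cd}L<\infty$. Then $\mu$ is locally constant, so that $L$ is projective if $A$ is reduced. In general, $\operatorname{cd}L\geq\mu(\mathfrak p)+2$ whenever $L_{\mathfrak p}$ is not free* (Theorems 4.4 and 5.1).

**(III)** *For every $m\geq1$ there is a non-projective $L$ of fibre dimension $m$ over the dual numbers which satisfies duality in dimension $m+2$, with dualizing module free of rank one* (Theorem 6.1).

By (III), reducedness cannot be omitted from (I), and the bound in (II) is optimal. Example 6.2 shows that the Noetherian hypothesis cannot be omitted from (II), even for a domain. We do not know whether (I) holds for every reduced algebra and every finitely generated $L$, and we do not classify the non-reduced cases in which duality holds.

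When the bracket and the action on $A$ are zero, $U$ is the symmetric algebra of $L$ and $A$ is an algebra retract of it. For Noetherian $A$, finite projective dimension is then known to force projectivity, with or without nilpotent elements; see Avramov and Iyengar [1], [2]. Statement (III) shows that this commutative result does not carry over. It also shows that one cannot simply pass to the associated graded algebra of $U$.

In Section 1 we attach to each prime a projective Lie-Rinehart algebra and use it to bound $\operatorname{cd}L$ from below, subject to a finiteness condition. We verify this condition for Noetherian algebras in Section 2, and for coherent and Fréchet algebras in Section 3. In Sections 4 and 5 we prove (II) by means of an Euler characteristic, modelled on Serre's intersection multiplicity and its vanishing in the case of too small a dimension [20]. Section 6 contains the examples, and Section 7 the applications to foliations, divisors and Poisson algebras.

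## 1. Stable ideals and fibres

We begin with four known facts.

**(1.1)** By [7, 1.3 and 1.4], $L$ satisfies duality in dimension $n$ if and only if $A$ has a resolution of length $n$ by finitely generated projective left $U$-modules and $\operatorname{Ext}^i_U(A,U)=0$ for $i\neq n$. In this case $C=\operatorname{Ext}^n_U(A,U)\neq0$ and $\operatorname{cd}L=n$.

**(1.2)** Let $U_j$ be the left $A$-submodule of $U$ spanned by products of at most $j$ elements of $L$. The algebra $\operatorname{gr}U$ is a quotient of the symmetric algebra $S_AL$. Hence the ordered monomials in a set of generators of $L$ span $U$, and $U$ is Noetherian if $A$ is. If $L$ is projective, then $\operatorname{gr}U=S_AL$ [16, Theorem 3.1].

**(1.3)** Let $M$ be a left $U$-module, placed in filtration degree zero. Every graded free resolution of $M$ over $\operatorname{gr}U$ is the associated graded complex of a filtered free resolution of $M$ over $U$ [15, §7.6]. All our filtrations are exhaustive and bounded below, so their spectral sequences converge.

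**(1.4)** The elements of $A$ are locally ad-nilpotent on $U$, so multiplicative subsets of $A$ are Ore sets in $U$. By the universal property,
$$U_{\mathfrak p}:=U(A_{\mathfrak p},L_{\mathfrak p})=A_{\mathfrak p}\otimes_AU=U\otimes_AA_{\mathfrak p}.$$
Thus $\operatorname{cd}L_{\mathfrak p}\leq\operatorname{cd}L$. If $A$ has a resolution by finitely generated projective $U$-modules, then $\operatorname{Ext}^*_U(A,U)$ commutes with localization. An ideal $\mathfrak a$ of $A$ is *stable* if $L(\mathfrak a)\subseteq\mathfrak a$. In this case $\mathfrak aU=U\mathfrak a$ and $U/\mathfrak aU=U(A/\mathfrak a,L/\mathfrak aL)$.

The next lemma is a case of the familiar stability of Fitting ideals under derivations, cf. [6].

**Lemma 1.5.** *Let $A$ be local and $M$ a finitely generated $A$-module. Suppose that for each $X\in L$ there is an additive operator $\nabla_X$ on $M$ with $\nabla_X(av)=X(a)v+a\nabla_Xv$. Let $J$ be the ideal generated by the coefficients of all relations among minimal generators $v_1,\dots,v_m$ of $M$. Then $J$ is proper and stable, and $M/JM$ is free over $A/J$.*

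*Proof.* Only stability needs an argument. Write $\nabla_Xv_i=\sum_jc_{ij}v_j$. Applying $\nabla_X$ to a relation $\sum a_iv_i=0$ gives a relation with coefficients $X(a_j)+\sum_ia_ic_{ij}$. Hence $X(a_j)\in J$. ∎

The lemma applies to left $U$-modules that are finitely generated over $A$. It also applies to $L$ itself, with $\nabla_X=[X,\cdot\,]$.

Fix a prime $\mathfrak p$ and put $m=\mu(\mathfrak p)$. Let $\mathfrak a$ be the largest proper stable ideal of $A_{\mathfrak p}$, and set
$$\bar A=A_{\mathfrak p}/\mathfrak a,\qquad \bar L=\bar A\otimes_AL,\qquad \bar U=\bar A\otimes_AU=U(\bar A,\bar L).$$
The local ring $\bar A$ has no non-zero proper stable ideal. By Lemma 1.5, $\bar L$ is free of rank $m$, so $\operatorname{gr}\bar U=\bar A[u_1,\dots,u_m]$. If $A\to\kappa$ is a homomorphism to a field with kernel $\mathfrak p$, the $(\kappa,U)$-bimodule
$$T_\kappa=\kappa\otimes_AU=\kappa\otimes_{\bar A}\bar U\quad\text{has}\quad\operatorname{gr}T_\kappa=\kappa[u_1,\dots,u_m].\tag{1.6}$$

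Consider the left $\bar U$-modules
$$P_i=P_i(\mathfrak p)=\operatorname{Tor}^U_i(\bar U,A).$$
We have
$$P_0=\bar A,\qquad P_1=0.\tag{1.7}$$
To see the second equality, we may assume $A=A_{\mathfrak p}$. Then $P_1$ is the kernel of $\mathfrak aU\otimes_UA\to A$. The map $\mathfrak a\to\mathfrak aU\otimes_UA$, $a\mapsto a\otimes1$, is onto, and its composite with the former map is injective.

We say that $L$ is *finite at* $\mathfrak p$ if every $P_i$ is finitely generated over $\bar A$. The $P_i$ are then free over $\bar A$, by Lemma 1.5. By (1.3), $P_i$ has a filtered free resolution over $\bar U$ whose associated graded complex is a sum of $\operatorname{rank}P_i$ copies of the Koszul complex on $u_1,\dots,u_m$. We call it a *standard resolution*.

**Proposition 1.8.** *If $L$ is finite at $\mathfrak p$ and $P_s(\mathfrak p)\neq0$, then $\operatorname{cd}L\geq\mu(\mathfrak p)+s$. In particular, $\operatorname{cd}L\geq\mu(\mathfrak p)$.*

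*Proof.* The dual of the Koszul complex has cohomology in degree $m$ only. Dualizing a standard resolution, we find that $\operatorname{Ext}^j_{\bar U}(P_i,\bar U)$ vanishes for $j\neq m$, and is non-zero for $j=m$ if $P_i\neq0$. Hence the change of rings spectral sequence
$$\operatorname{Ext}^j_{\bar U}(P_i,\bar U)\Longrightarrow\operatorname{Ext}_U^{i+j}(A,\bar U)$$
collapses, and $\operatorname{Ext}_U^{m+s}(A,\bar U)\neq0$. ∎

**Proposition 1.9.** *Suppose that $L$ satisfies duality in dimension $n$.*

(i) *If $L_{\mathfrak p}$ is free, then $\mu(\mathfrak p)=n$.*

(ii) *If $A$ is reduced and $\mu(\mathfrak p)\leq n$ for all $\mathfrak p$, then $L$ is projective of constant rank $n$.*

*Proof.* (i) The duality theorem for $L_{\mathfrak p}$ shows that $\operatorname{Ext}^{\mu(\mathfrak p)}_{U_{\mathfrak p}}(A_{\mathfrak p},U_{\mathfrak p})\neq0$. This module is a localization of $\operatorname{Ext}_U^{\mu(\mathfrak p)}(A,U)$, so (1.1) gives $\mu(\mathfrak p)=n$.

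(ii) Each prime $\mathfrak p$ contains a minimal prime $\mathfrak q$, and $A_{\mathfrak q}$ is a field. By (i), $n=\mu(\mathfrak q)\leq\mu(\mathfrak p)\leq n$. Thus $\mu$ is constant, and $\operatorname{Spec}A$ is covered by open sets $\operatorname{Spec}A_f$ on which $L_f$ has $n$ generators. The coefficients of a relation among these generators lie in every prime of $A_f$, hence vanish. So $L$ is locally free of rank $n$, and therefore projective. ∎

## 2. Noetherian algebras

**Lemma 2.1.** *Let $A$ be Noetherian, $B$ a Noetherian commutative $A$-algebra, and $N$ a quotient of the $(B,U)$-bimodule $B\otimes_AU$. Then each $\operatorname{Tor}^U_i(N,A)$ is finitely generated over $B$. In particular, $L$ is finite at every prime.*

*Proof.* Put $S=\operatorname{gr}U$. By (1.3), $A$ has a filtered resolution $G$ by finitely generated free $U$-modules such that $\operatorname{gr}G$ resolves $A=S/S_{>0}$. Give $N$ the quotient filtration. Then $\operatorname{gr}N$ is a cyclic module over the Noetherian ring $B\otimes_AS$, and
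$$\operatorname{gr}(N\otimes_UG)=\operatorname{gr}N\otimes_S\operatorname{gr}G.$$
The homology modules $\operatorname{Tor}^S_i(\operatorname{gr}N,A)$ of this complex are finitely generated over $B\otimes_AS$ and are killed by $S_{>0}$. So they are finitely generated over $B$. The same follows for the subquotients $\operatorname{gr}\operatorname{Tor}_i^U(N,A)$, and hence for $\operatorname{Tor}_i^U(N,A)$. For the last assertion take $B=\bar A$ and $N=\bar U$. ∎

Propositions 1.8 and 1.9, together with the duality theorem, now give the following.

**Theorem 2.2.** *Let $A$ be reduced and Noetherian. Then $L$ satisfies duality in dimension $n$ if and only if it is projective of constant rank $n$.* ∎

## 3. Coherent algebras and Fréchet algebras

In this section $A$ is a coherent $\mathbb Q$-algebra or a Fréchet algebra. The latter means a real or complex Fréchet space with a continuous commutative multiplication. We assume that $L$ embeds, as an $A$-module, in a finitely presented one. No continuity is required of the bracket or of the action of $L$.

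In place of the Noetherian property we use Baire's theorem. It allows us to lift the formal flow of each $X\in L$ to a resolution of $A$ by operators of bounded order.

Call a submodule of a finitely generated free $A$-module *definable* if it has the form $\beta(\ker\alpha)$, where $\alpha$ and $\beta$ are linear maps between finitely generated free modules. Finitely generated submodules are definable. Definability is preserved by finite sums, and by images and preimages under such linear maps.

**Lemma 3.1.** *A definable submodule $Z$ that lies in the union of an ascending sequence of definable submodules $Z_N$ lies in one of them.*

*Proof.* If $A$ is coherent, $Z$ is finitely generated. Let $A$ be a Fréchet algebra, and write $Z=\beta(\ker\alpha)$ and $Z_N=\beta_N(\ker\alpha_N)$. The Fréchet space $\ker\alpha$ is the union of the projections of the Fréchet spaces
$$\{(v,w)\in\ker\alpha\times\ker\alpha_N:\ \beta v=\beta_Nw\}.$$
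By Baire's theorem one of these projections is not meagre. By the open mapping theorem [17, 2.11], it is all of $\ker\alpha$. ∎

Let $\widetilde U$ be the graded ring generated by $A$ in degree $0$, and by the left $A$-module $L$ and a central element $h$ in degree $1$, subject to
$$Xa-aX=hX(a),\qquad XY-YX=h[X,Y].$$
Then $U=\widetilde U/(h-1)$. So $U$ is the direct limit of the components $\widetilde U_l$ under multiplication by $h$.

Choose generators $X_1,\dots,X_g$ of $L$. Let $D$ be the graded ring generated over $A[h]$ by symbols $\xi_1,\dots,\xi_g$ of degree $1$, with $h$ central and $\xi_ia-a\xi_i=hX_i(a)$. As a left $A$-module, $D$ is free on the elements $h^jw$, where $w$ runs through the words in the $\xi_i$. Sending $\xi_i$ to $X_i$ gives $\widetilde U=D/I$ for a graded ideal $I$.

**Lemma 3.2.** *Each $I_l$ is a definable submodule of $D_l$.*

*Proof.* Let $K\subseteq\bigoplus A\xi_i$ be the module of relations among the $X_i$. It is definable, because $L$ embeds in a finitely presented module. Write $[X_i,X_j]=\sum_kc_{ij}^kX_k$. The ideal $I$ is generated by $K$ and the elements
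$$\rho_{ij}=\xi_i\xi_j-\xi_j\xi_i-h\sum_kc_{ij}^k\xi_k.$$
All these generators commute with $A$, since the action $L\to\operatorname{Der}(A)$ is $A$-linear and preserves brackets. Hence the ideal $I'$ generated by the $\rho_{ij}$ is spanned over $A$ by the elements $h^sw\rho_{ij}w'$, and each $I'_l$ is finitely generated.

For $r=\sum a_j\xi_j\in K$ we have $\xi_ir\equiv r\xi_i+hr'$ modulo $I'$, where
$$r'=\sum_jX_i(a_j)\xi_j+\sum_{j,k}a_jc_{ij}^k\xi_k.$$
The image of $r'$ in $L$ is $[X_i,\sum a_jX_j]=0$, so $r'\in K$. Consequently $I_l$ is the sum of $I'_l$ and the finitely many submodules $h^sKw$ of degree $l$. These are linear images of $K$. ∎

Form the ring of power series of bounded order,
$$\mathcal U=\varinjlim_l\ \widetilde U_l[[t]],$$
again with multiplication by $h$ as transition map. The constant series give a homomorphism $U\to\mathcal U$. There is also a homomorphism $\pi\colon\mathcal U\to U[[t]]$, and each series in its image has all its coefficients in a single $U_l$.

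Suppose now that $A$ has a resolution by finitely generated projective $U$-modules. By Schanuel's lemma we can choose a free resolution $G$ with $G_i=U^{b_i}$ and $G_0=U$, where $G_1=U^g$ maps its basis to $X_1,\dots,X_g$. Its differentials are right multiplications by matrices $d_i$. Let $\mathcal G$ be the complex of the modules $\mathcal U^{b_i}$, with the same matrices.

**Lemma 3.3.** *The complex $\mathcal G$ is exact in positive degrees.*

*Proof.* Fix $i\geq1$. For some $c$, lift $d_i$ and $d_{i+1}$ to matrices $\tilde d_i$ and $\tilde d_{i+1}$ with entries in $D_c$. For $l$ large enough, a given cycle of $\mathcal G_i$ is represented by a series $\sum z_kt^k$ whose coefficients all lie in
$$Z=\{z\in D_l^{b_i}:\ z\tilde d_i\in I_{l+c}^{b_{i-1}}\}.$$
Put
$$Z_N=\{z\in D_l^{b_i}:\ h^{N+c}z\in D_{l+N}^{b_{i+1}}\tilde d_{i+1}+I_{l+N+c}^{b_i}\}.$$
By Lemma 3.2 these submodules are definable. The $Z_N$ ascend, and their union contains $Z$ because $G$ is exact in degree $i$. By Lemma 3.1, $Z\subseteq Z_N$ for some $N$. Choosing $y_k\in D_{l+N}^{b_{i+1}}$ for each $z_k$ accordingly, we see that our cycle is the boundary of $\sum y_kt^k$. ∎

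**Proposition 3.4.** *If $A$ has a resolution by finitely generated projective $U$-modules, then $L$ is finite at every stable prime, and $\operatorname{cd}L\geq\mu(\mathfrak p)$ for every prime $\mathfrak p$.*

*Proof.* It proceeds in three steps.

*Step 1: lifting the flow.* Let $X\in L$. The formulas $\delta a=X(a)$, $\delta Y=[X,Y]$ and $\delta h=0$ respect the relations of $\widetilde U$, so they define a derivation of degree zero. Its exponential induces a ring homomorphism
$$\phi=\exp(t\delta)\colon U\to\mathcal U,\qquad\text{with}\quad\pi\phi(u)=e^{tX}ue^{-tX}.$$
Since $\delta$ preserves $L$, we have $\phi(X_j)\in\sum_k\mathcal UX_k$. So $\phi\colon G_0\to\mathcal G_0$ carries boundaries to boundaries. By Lemma 3.3 and the freeness of $G$, it extends to a $\phi$-semilinear chain map $\Phi\colon G\to\mathcal G$.

Now $\pi\Phi$ and left multiplication by $e^{tX}$ are two $\pi\phi$-semilinear chain maps from $G$ to the resolution $G[[t]]$ of $A[[t]]$. Both send $1\in A$ to $1$. Hence there is a $\pi\phi$-semilinear homotopy $\sigma$ with
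$$e^{tX}z-\pi\Phi(z)=d\sigma z+\sigma dz.$$

*Step 2: finiteness.* Let $\mathfrak p$ be a stable prime. Then $\bar A=\kappa(\mathfrak p)$, and $P_i=H_i(\kappa(\mathfrak p)\otimes_AG)$ is a localization of $H_i(G/\mathfrak pG)$. Take $z\in G_i$ with $dz\in\mathfrak pG$. Since $\pi\phi(\mathfrak p)\subseteq\mathfrak p[[t]]$, the coefficients of $\sigma dz$ lie in $\mathfrak pG$. Thus, in $P_i$, the class $X^k[z]/k!$ is represented by the $k$-th coefficient of $\pi\Phi(z)$.

These coefficients all lie in $U_l^{b_i}$ for one $l$. Therefore the classes $X^k[z]$, $k\geq0$, span a finite dimensional $\kappa(\mathfrak p)$-space. By the Leibniz rule this space is stable under $X$. It follows that every finite dimensional subspace of $P_i$ lies in a finite dimensional $X$-stable one.

Apply this to $X_g,\dots,X_1$ in turn. Since the ordered monomials span $\bar U$, every finitely generated $\bar U$-submodule of $P_i$ is finite dimensional. As $\bar U$ is Noetherian, $P_i$ is itself finitely generated over $\bar U$. So $L$ is finite at $\mathfrak p$.

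*Step 3: arbitrary primes.* We use a classical device, cf. [19]. Given any prime $\mathfrak p$, put
$$\mathfrak p'=\{a\in A:\ u(a)\in\mathfrak p\text{ for all }u\in U\}.$$
This is the kernel of the ring homomorphism
$$A\to(A/\mathfrak p)[[t_1,\dots,t_g]],\qquad a\mapsto e^{t_1X_1}\cdots e^{t_gX_g}(a),$$
so it is a prime ideal. It is also the largest stable ideal inside $\mathfrak p$. Hence the ring $\bar A$ attached to $\mathfrak p$ is $A_{\mathfrak p}/\mathfrak p'A_{\mathfrak p}$. Since $\bar L$ is free, $\mu(\mathfrak p)=\mu(\mathfrak p')$. Now apply Step 2 and Proposition 1.8 to $\mathfrak p'$. ∎

In view of (1.1), Proposition 1.9 and the duality theorem, we obtain the following.

**Theorem 3.5.** *Let $A$ be a reduced coherent $\mathbb Q$-algebra or a reduced Fréchet algebra, and suppose that $L$ embeds in a finitely presented $A$-module. Then $L$ satisfies duality in dimension $n$ if and only if it is projective of constant rank $n$.* ∎

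## 4. An Euler characteristic

In this section and the next, $A$ is Noetherian and $\operatorname{cd}L<\infty$. Since $U$ is Noetherian, $A$ has a resolution $F$ of finite length by finitely generated projective $U$-modules. By Lemma 2.1 we may define
$$e(\mathfrak p)=\sum_i(-1)^i\operatorname{rank}_{\bar A}P_i(\mathfrak p).$$
This integer is unchanged if $A$ is replaced by $A_{\mathfrak p}$. For a $(B,U)$-bimodule $N$ put
$$\chi(N)=\sum_i(-1)^i\operatorname{length}_B\operatorname{Tor}_i^U(N,A),$$
provided the lengths are finite. This number is additive on short exact sequences.

**Lemma 4.1.** *Let $A\to\kappa$ be a homomorphism to a field, with kernel $\mathfrak p$. Then $\chi(T_\kappa)=e(\mathfrak p)$, and $\chi(N)=0$ for every proper quotient bimodule $N$ of $T_\kappa$.*

*Proof.* An element of $A\setminus\mathfrak p$ acts from the right on $\operatorname{gr}T_\kappa$ as a non-zero scalar. It therefore acts bijectively on each finite dimensional step of the filtration of a subbimodule. So every quotient $N$ of $T_\kappa$ is a right $\bar U$-module, and we have a spectral sequence
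$$\operatorname{Tor}^{\bar U}_j(N,P_i)\Longrightarrow\operatorname{Tor}^U_{i+j}(N,A).$$

By (1.6), $\operatorname{gr}N=\kappa[u_1,\dots,u_m]/\mathfrak b$ for a graded ideal $\mathfrak b$, which is zero only if $N=T_\kappa$. Tensor $N$ with a standard resolution of $P_i$. The associated graded complex is a sum of $\operatorname{rank}P_i$ copies of the Koszul complex of $\operatorname{gr}N$.

That Koszul complex has finite dimensional homology. Its Euler characteristic is the value at $t=1$ of $(1-t)^m$ times the Hilbert series of $\operatorname{gr}N$. This value is $1$ if $\mathfrak b=0$. It is $0$ otherwise, since $\operatorname{gr}N$ then has dimension less than $m$. Spectral sequences preserve Euler characteristics, and the lemma follows. ∎

**Lemma 4.2.** *Let $A$ be local with maximal ideal $\mathfrak m$, and let $J$ be an ideal of finite length. Then $\chi(JU)=\nu\, e(\mathfrak m)$ for an integer $\nu$ with $0\leq\nu\leq\operatorname{length}J$. If $\nu=\operatorname{length}J$, then $J\otimes_AU\to U$ is injective.*

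*Proof.* Take a composition series $0=J_0\subset J_1\subset\dots\subset J_\ell=J$. There are surjections of bimodules
$$T_{A/\mathfrak m}\cong(J_i/J_{i-1})\otimes_AU\longrightarrow J_iU/J_{i-1}U.$$
Let $\nu$ be the number of them that are bijective. The formula follows from Lemma 4.1. If all are bijective, then $J_i\otimes_AU\to U$ is injective by induction on $i$. ∎

**Lemma 4.3.** *If $\mathfrak q\subset\mathfrak p$ and $\mu(\mathfrak q)<\mu(\mathfrak p)$, then $e(\mathfrak q)=0$.*

*Proof.* There is a discrete valuation ring $V$ with fraction field $\kappa(\mathfrak q)$ that dominates $A_{\mathfrak p}/\mathfrak qA_{\mathfrak p}$ [5, 7.1.7]. Let $\kappa$ be its residue field. Let $N$ be the quotient of the bimodule $V\otimes_AU$ by its $V$-torsion.

The complex $N\otimes_UF$ is bounded and consists of flat $V$-modules. Its homology is finitely generated, by Lemma 2.1. By the universal coefficient theorem, its generic and special fibres have the same Euler characteristic. Since $\kappa(\mathfrak q)\otimes_VN=T_{\kappa(\mathfrak q)}$, this says
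$$e(\mathfrak q)=\chi(\kappa\otimes_VN).$$

By (1.6), the image of $V\otimes_AU_1$ in $N$ is free of rank $1+\mu(\mathfrak q)$, whereas the image of $\kappa\otimes_AU_1$ in $T_\kappa$ has dimension $1+\mu(\mathfrak p)$. Hence the surjection $T_\kappa\to\kappa\otimes_VN$ is not injective. Lemma 4.1 gives $e(\mathfrak q)=0$. ∎

**Theorem 4.4.** *If $A$ is Noetherian and $\operatorname{cd}L<\infty$, then the fibre dimension of $L$ is locally constant. If moreover $L$ is free at every associated prime of $A$, in particular if $A$ is reduced, then $L$ is projective.*

*Proof.* Let $\mathfrak q$ be a minimal prime. Apply Lemma 4.2 to the unit ideal of the Artinian ring $A_{\mathfrak q}$. It gives
$$\operatorname{length}A_{\mathfrak q}=\chi(U_{\mathfrak q})=\nu\, e(\mathfrak q),$$
so $e(\mathfrak q)\neq0$. By Lemma 4.3, $\mu(\mathfrak p)=\mu(\mathfrak q)$ for every $\mathfrak p\supseteq\mathfrak q$. Thus $\mu$ is constant on each irreducible component of $\operatorname{Spec}A$, and so on each connected component.

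Suppose that $L$ is free at the associated primes, and choose a surjection $A_{\mathfrak p}^{\mu(\mathfrak p)}\to L_{\mathfrak p}$. At each associated prime of $A_{\mathfrak p}$ it becomes a surjection between free modules of equal rank, so its kernel vanishes there. A submodule of a free module with this property is zero. ∎

## 5. The gap between projective and non-projective algebras

**Theorem 5.1.** *If $A$ is Noetherian and $L_{\mathfrak p}$ is not free, then $\operatorname{cd}L\geq\mu(\mathfrak p)+2$.*

*Proof.* Suppose that $\operatorname{cd}L\leq m+1$, where $m=\mu(\mathfrak p)$. By Theorem 4.4 we may replace $\mathfrak p$ by a prime inside it that is minimal among those at which $L$ is not free. We then localize. So $A$ is local, with maximal ideal $\mathfrak m$ and residue field $\kappa$, and $L$ is free of rank $m$ at all other primes.

Let $X_1,\dots,X_m$ be minimal generators of $L$, and let $J$ be the stable ideal generated by the coefficients of their relations, as in Lemma 1.5. It is non-zero and has finite length.

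Proposition 1.8 gives $P_i(\mathfrak m)=0$ for $i\geq2$. By (1.7), $\bar U\otimes_UF$ is then a resolution of $\bar A$ by flat $\bar A$-modules. Hence $e(\mathfrak m)=1$, and $\kappa\otimes_AF$ has homology in degree zero only.

Since $L/JL$ is free over $A/J$, so is $U/JU$, by (1.2). Thus $F/JF$ is a bounded complex of flat $A/J$-modules, and its homology is finitely generated by Lemma 2.1. It is therefore quasi-isomorphic to a minimal complex of finitely generated free $A/J$-modules. The ranks of these modules are the dimensions of the homology groups of $\kappa\otimes_AF$. We conclude that $\operatorname{Tor}^U_i(U/JU,A)=0$ for $i>0$.

The long exact sequence now shows that $JU\otimes_UA=J$ and that $\operatorname{Tor}_i^U(JU,A)=0$ for $i>0$. So $\chi(JU)=\operatorname{length}J$. As $e(\mathfrak m)=1$, Lemma 4.2 shows that $J\otimes_AU\to U$ is injective.

Let $\sum a_iX_i=0$ be a relation in $L$. By this injectivity, $\sum a_i\otimes X_i$ vanishes in $J\otimes_AU$, and hence in $(J/\mathfrak mJ)\otimes_\kappa T_\kappa$. The $X_i$ are linearly independent in $T_\kappa$, by (1.6). So all $a_i$ lie in $\mathfrak mJ$. Thus $J=\mathfrak mJ$, and Nakayama's lemma gives $J=0$, a contradiction. ∎

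Combining this with Proposition 1.9(i), we get a form of the duality theorem that allows arbitrary nilpotent elements.

**Corollary 5.2.** *Let $A$ be Noetherian. Then $L$ is projective of constant rank $n$ if and only if it satisfies duality in dimension $n$ and $\mu(\mathfrak p)\geq n-1$ for all $\mathfrak p$.* ∎

## 6. Duality without projectivity

Let $k$ be a field and $A=k[\varepsilon]/(\varepsilon^2)$. Let $X$ be the derivation with $X(\varepsilon)=\varepsilon$. Then $\varepsilon X=0$, so the $(k,A)$-Lie algebra $L=kX$ is not projective. If $k$ has characteristic different from $2$, then $L$ is all of $\operatorname{Der}_k(A)$. Rank one examples over a square-zero algebra were used, for a different purpose, by Krähmer and Rovi [9].

**Theorem 6.1.** *This $L$ satisfies duality in dimension $3$. Its dualizing module $C$ is free of rank one over $A$, and*
$$H^i(L,M)\cong H_{3-i}(L,C\otimes_AM)$$
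*naturally in $M$. More generally, for each $m\geq1$ there is a non-projective $(k,A)$-Lie algebra of fibre dimension $m$ that satisfies duality in dimension $m+2$, with dualizing module free of rank one.*

*Proof.* The defining relations of $U$ are $\varepsilon^2=0$, $\varepsilon X=0$ and $X\varepsilon=\varepsilon$. So $U$ is the square-zero extension $k[X]\oplus k\varepsilon$ with
$$p(X)\varepsilon=p(1)\varepsilon,\qquad\varepsilon p(X)=p(0)\varepsilon.$$
For $u=p+c\varepsilon$ we have
$$uX=Xp,\qquad u\varepsilon=p(1)\varepsilon,\qquad u(X-1)=(X-1)p-c\varepsilon.$$
These formulas show that the sequence of right multiplications
$$0\to U\xrightarrow{\ X-1\ }U\xrightarrow{\ \varepsilon\ }U\xrightarrow{\ X\ }U\to A\to0$$
is exact. Its dual consists of the left multiplications
$$Xu=Xp+c\varepsilon,\qquad\varepsilon u=p(0)\varepsilon,\qquad(X-1)u=(X-1)p,$$
in this order. The first is injective, and its image $Xk[X]+k\varepsilon$ is the kernel of the second. The image $k\varepsilon$ of the second is the kernel of the third. Thus $\operatorname{Ext}^i_U(A,U)=0$ for $i\neq3$, and $L$ satisfies duality by (1.1). The module $C=U/(X-1)U$ is free over $A$ on the class $\omega$ of $1$, and $\omega X=\omega$.

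The cohomology $H^*(L,M)$ is computed by
$$M\xrightarrow{\ X\ }M\xrightarrow{\ \varepsilon\ }M\xrightarrow{\ X-1\ }M.$$
The right action on $C\otimes_AM$ is given by $(\omega\otimes v)X=\omega\otimes(1-X)v$; see [7, (2.4)]. So $H_*(L,C\otimes_AM)$ is computed by the same complex, up to signs and with the degrees reversed.

For general $m$, take $L\oplus Ay_1\oplus\dots\oplus Ay_{m-1}$, where the $y_i$ act trivially on $A$ and commute with $X$ and with each other. Its universal algebra is $U\otimes_kk[y_1,\dots,y_{m-1}]$. Tensor the above resolution with the Koszul resolution of $k$, and apply the Künneth formula and (1.1). ∎

Here $U$ is not flat over $A$, so the duality theorem of [8] does not apply either. The cohomology $H^*(L,A)$ is that of the three-sphere.

**Example 6.2.** Theorem 4.4 fails over non-Noetherian domains. Let $k$ have characteristic zero, and put
$$\mathfrak m=xk[x,y],\qquad A=k+\mathfrak m,\qquad E=x\partial_x,\qquad Y=yE,\qquad L=AE+AY.$$
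The derivations $E$ and $Y$ preserve $A$ and commute. We have $L=(k+ky+\mathfrak m)E$ and $\mathfrak mL=\mathfrak mE$. So $\mu(\mathfrak m)=2$, while $\mu(0)=1$. We claim that $A$ nevertheless has a finite free resolution over $U$.

Since $aY=(ay)E$ for $a\in\mathfrak m$, the algebra $U$ is spanned by the elements $E^iY^j$ and $x^ay^bE^j$ with $a\geq1$. These act on $k[x,y]$ as linearly independent differential operators. Hence $U=k[E,Y]\oplus\mathfrak m[E]$, and $U$ is a domain.

Consider the Koszul complex $0\to U\to U^2\to U$ of the right multiplications by $E$ and $Y$. It splits along the two summands. On $k[E,Y]$ it resolves $k$. On $\mathfrak m[E]$, right multiplication by $Y$ is multiplication by $yE$, and the cycles of degree one are the pairs $(-yv,v)$. It follows that $H_0=A$, $H_2=0$ and
$$H_1\cong\mathfrak m[E]/\mathfrak m[E]E\cong\mathfrak m$$
as left $U$-modules.

Finally, $U/U(E-1)$ is spanned by $k[Y]\oplus\mathfrak m$. The map $u\mapsto u(x)$ carries this space bijectively onto $xk[y]\oplus x\mathfrak m=\mathfrak m$. So $\mathfrak m\cong U/U(E-1)$ has a free resolution $0\to U\to U$. Attaching it to the Koszul complex gives a free resolution
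$$0\to U\to U^2\to U^2\to U\to A\to0.$$

## 7. Foliations, divisors and Poisson algebras

Let $W$ be a connected smooth manifold. The algebra $C^\infty(W)$ is a reduced Fréchet algebra, and its module of vector fields is finitely generated and projective. By a *singular foliation* we mean a finitely generated submodule of this module that is closed under the bracket. Theorem 3.5 and the Serre–Swan theorem give the following.

**Corollary 7.1.** *A singular foliation of $W$ satisfies duality in dimension $n$ if and only if it is isomorphic to the $(\mathbb R,C^\infty(W))$-Lie algebra of sections of a Lie algebroid of rank $n$.* ∎

**Corollary 7.2.** *Let $A$ be a smooth affine algebra over a field $k$, and $L$ a finitely generated $(k,A)$-Lie algebra. Then $U(A,L)$ has finite global dimension if and only if $L$ is projective.*

*Proof.* Necessity follows from Theorem 4.4. If $L$ is projective, then $\operatorname{gr}U=S_AL$ has finite global dimension, and hence so has $U$ [15, §7.6]. ∎

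A homologically smooth algebra over a field has finite global dimension. So, over a field and for finitely generated $L$, the projectivity hypothesis in the theorem of Lambre and Le Meur [10, Theorem 1] is necessary. Applied to the vector fields tangent to a reduced divisor on a smooth complex affine variety, Corollary 7.2 says that the divisor is free in the sense of Saito [18] exactly when the universal algebra of these vector fields has finite global dimension.

For a Poisson algebra $A$ over $k$, the module $\Omega_{A/k}$ of differentials is a $(k,A)$-Lie algebra, and its universal algebra is the Poisson enveloping algebra; see [7, §7] and [11].

**Corollary 7.3.** *Let $A$ be a reduced affine Poisson algebra of pure dimension $d$ over a field $k$ of characteristic zero. The following are equivalent:*

(i) *$A$ is smooth;*

(ii) *$\Omega_{A/k}$ satisfies duality in some dimension, necessarily $d$;*

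(iii) *the Poisson enveloping algebra has finite global dimension;*

(iv) *$\operatorname{cd}\Omega_{A/k}<\infty$.*

*Proof.* Statement (i) implies (ii) by the duality theorem, and (iii) by Corollary 7.2. Each of (ii) and (iii) implies (iv). If (iv) holds, then $\Omega_{A/k}$ is projective by Theorem 4.4. Its rank is $d$, because $A$ is generically smooth. Hence $A$ is smooth. ∎

Thus, among these Poisson algebras, the duality established in [7], [13] and [14] characterizes the smooth ones.
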